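\documentclass[12pt,reqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{indentfirst}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exm}{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\RP}{\mathbb R\mathbb P}
\newcommand{\PP}{\mathbb P}

\begin{document}
\title{{\bf Projective flows, elliptic equations, and the deformation of hyperbolic surfaces to quadrics}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
\small {\bf Abstract}.
Arnold conjectured that a closed surface in real projective $3$-space with everywhere indefinite second fundamental form can be deformed to a quadric through surfaces of the same kind. We prove this for every surface that is transverse to some projective vector field, and show that the space of all these surfaces has the weak homotopy type of the space of ruled quadrics. It follows that the conjecture holds for every surface that separates two lines and is met exactly twice by each line joining them. The proof parametrizes the surfaces by an arbitrary smooth function on the torus. It uses a fully nonlinear elliptic equation, quasiconformal mappings, and a Hopf differential. The conjecture is not settled for surfaces that admit no transverse projective field.

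\vskip3pt
\noindent {\bf AMS classification numbers: 53A20, 53C42, 35J60, 58D10}
\end{quote}
\tableofcontents

\section{Introduction}

A sign condition on the second fundamental form of a closed surface often determines its global shape. The model case is that of a definite form. The surface then bounds a convex body, and one deforms it to a round sphere by interpolating support functions linearly. This works because the positive definite matrices form a convex set. The indefinite matrices do not, and the corresponding questions for saddle surfaces are much less understood.

Euclidean space contains no closed saddle surfaces, but projective space does. Throughout the paper a {\it hyperbolic surface} is a smooth, closed, connected, embedded surface in $\RP^3$ whose second fundamental form has signature $(1,1)$ at every point. The basic examples are the zero sets of quadratic forms of signature $(2,2)$, which we call simply {\it quadrics}. Spaces of surfaces carry the $C^\infty$ topology.

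Arnold \cite{A1} (see also \cite{A2}) proposed that hyperbolic surfaces should resemble quadrics much as ovaloids resemble spheres. Two of the properties he singled out concern the position of such a surface $S$ relative to lines:
\vskip5pt
\noindent a) $S$ separates two projective lines $\ell_0$ and $\ell_1$.
\vskip3pt
\noindent b) Each line joining a point of $\ell_0$ to a point of $\ell_1$ meets $S$ in exactly two points.
\vskip5pt
\noindent Our subject is his conjecture about the totality of these surfaces.
\vskip10pt
\noindent {\bf The connectedness conjecture.} Every hyperbolic surface can be deformed to a quadric through hyperbolic surfaces.
\vskip10pt

The closest earlier work is that of Khovanskii and Novikov. In \cite{KN1} they found a line inside every convex-concave body, that is, a body whose sections by the planes of a pencil are convex and depend concavely on the plane. In \cite{KN2} they proved affine versions of a) and b) for surfaces asymptotic to a quadratic cone. Convex-concave bodies are stable under sectionwise Minkowski combinations, so deforming them presents no difficulty. We know of no published deformation theorem that dispenses with the convexity of the sections. Nor is connectedness to be taken for granted in problems of this type: the homogeneous polynomials in two variables of a given degree with negative Hessian determinant form a space that has many components when the degree is large \cite{OS}.

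A real $4\times4$ matrix $A$ induces a flow $g_r[x]=[e^{rA}x]$ on $\RP^3$, whose generator is called a {\it projective vector field}. We say that a surface is {\it transverse to} $A$ if this field is nowhere tangent to it. Let $\mathcal T$ be the open set of hyperbolic surfaces that are transverse to at least one $A$, and let $\mathcal Q\subset\mathcal T$ be the space of quadrics.

\begin{thm}\label{main}
Every hyperbolic surface that is transverse to a projective vector field can be deformed to a quadric through hyperbolic surfaces, all transverse to that same field. Moreover, the inclusion $\mathcal Q\subset\mathcal T$ is a weak homotopy equivalence.
\end{thm}

\begin{cor}\label{star}
Every hyperbolic surface with properties {\rm a)} and {\rm b)} can be deformed to a quadric through hyperbolic surfaces.
\end{cor}

\begin{rem}\rm
These results do not prove the connectedness conjecture in full. Transversality is a real restriction (see section 9), and a) and b) enter here only as hypotheses. On the other hand, no plane section of the surface is required to be convex, and no pinching or closeness to a quadric is assumed.
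\end{rem}

The proof replaces the support function by a nonlinear substitute. We write the surface as the graph of a function $u$ along the orbits of the flow, and subtract from $u$ half the logarithm of the ratio of the absolute values of its principal curvatures. The resulting function determines the surface and can be prescribed arbitrarily (Theorem \ref{param}). It may therefore be interpolated linearly.

The point is that the ratio of the principal curvatures is an elliptic operator on saddle surfaces. A solution of the resulting equation could degenerate in three ways: the ratio could become unbounded, the surface could become tangent to the flow, or both curvatures could vanish at once. Sections 4, 5 and 6 exclude these possibilities in turn.

Several of the ideas have precedents. Spaces of geodesic triangulations were shown to be contractible in \cite{LWZ} by parametrizing them with the data of a discrete elliptic problem, following Tutte. The use of a quadratic differential together with the Codazzi equations goes back to Hopf \cite{H}; a quasiconformal version appears in \cite{GMT}. Our gradient bound starts from Simon's estimate for quasiconformal Gauss maps \cite{S}, and the $L^p$ argument in section 6 is Bojarski's (see \cite{AIM}).

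\section{Hyperbolic surfaces and projective flows}

Let $Y(x^1,x^2)\in\R^4\setminus\{0\}$ be a local lift of a surface in $\RP^3$, and let $\nu\neq0$ be a covector annihilating $Y$ and its partial derivatives $Y_1,Y_2$. The second fundamental form is the matrix $\big(\nu(Y_{ij})\big)$, up to a non-zero factor. We often identify $\R^4$ with $\C^2$.

\subsection{Two examples}

\begin{exm}\label{radial}\rm
Let $A(z,w)=(0,w)$. The non-constant orbits are the open segments joining the lines $w=0$ and $z=0$. A surface that crosses each of them once, transversally, is given by
$$Y(s,t)=\big(e^{is},e^{u(s,t)+it}\big),$$
where $u$ has periods $(\pi,\pi)$ and $(\pi,-\pi)$. Its second fundamental form is
$$\begin{pmatrix}u_{ss}+u_s^2+1&u_{st}\\ u_{st}&u_{tt}-u_t^2-1\end{pmatrix}.$$
Constant functions give quadrics, and one might try the homotopy $\tau u$, $0\le\tau\le1$. This fails even when $u$ itself defines a quadric. Take $e^{2u}=\cos^2s+\epsilon^2\sin^2s$. Where $\tan s=2$ we have $u_s\to-2$ and $u_{ss}\to-5$ as $\epsilon\to0$. At such a point the matrix belonging to $u/2$ tends to ${\rm diag}(-1/2,-1)$, which is definite.
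\end{exm}

\begin{exm}\label{hopf}\rm
A smooth Jordan curve $\gamma\subset\C$ defines a Hopf torus \cite{P},
$$S_\gamma=\{[z,w]\in\RP^3:\ w/z\in\gamma\}.$$
For the lift $Y=(e^{is},e^{is}\gamma(t))$ one has $\nu(Y_{ss})=0$ and $\nu(Y_{st})\ne0$, so $S_\gamma$ is hyperbolic. Let $\kappa\in\R$, let $f$ be any smooth real $2\pi$-periodic function, and take
$$\gamma(t)=\exp\big(it+(1+i\kappa)f(t)\big).$$
Then $S_\gamma$ is transverse to $A(z,w)=(0,(1+i\kappa)w)$. The curve $\gamma$ may have many long spiralling arms. Thus a surface in $\mathcal T$ can meet the segments of Example \ref{radial} in arbitrarily many points.
\end{exm}

\subsection{Global cross sections}

Let $\mathcal A$ be the open set of matrices for which there is an invariant splitting $\R^4=E_0\oplus E_1$ into planes such that every eigenvalue on $E_0$ has smaller real part than every eigenvalue on $E_1$. The splitting is unique and depends continuously on $A$. Put
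$$\Omega_A=\RP^3\setminus\big(\PP(E_0)\cup\PP(E_1)\big).$$

\begin{lem}\label{section}
{\rm i)} If a hyperbolic surface $S$ is transverse to $A$, then $A\in\mathcal A$, and $(x,r)\mapsto g_r(x)$ is a diffeomorphism of $S\times\R$ onto $\Omega_A$.

\noindent {\rm ii)} For every $A\in\mathcal A$ there is a quadric transverse to $A$.
\end{lem}

\begin{proof}
Suppose first that $\R^4=E_0\oplus E_1$ is an invariant splitting into non-zero subspaces of any dimensions, and that a number $c$ lies strictly between the real parts of the eigenvalues on $E_0$ and those on $E_1$. There are inner products with $\langle Ax,x\rangle<c|x|^2$ on $E_0\setminus\{0\}$ and $\langle Ay,y\rangle>c|y|^2$ on $E_1\setminus\{0\}$. Along the flow, $\log(|y|/|x|)$ increases at a rate bounded below by a positive constant. Hence
\begin{equation}\label{lyap}
Q=\{[x+y]:|x|=|y|\}
\end{equation}
crosses every orbit outside $\PP(E_0)\cup\PP(E_1)$ exactly once, and transversally. This proves ii).

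Now let $S$ be as in i). It is two-sided, and so it separates $\RP^3$, since $H^1(\RP^3;\mathbb Z)=0$. Name the components of its complement $U_-$ and $U_+$ so that the flow crosses from $U_-$ to $U_+$. An orbit meets $S$ at most once. No point of $S$ is recurrent, because after time $1$ its orbit stays in the compact set $g_1(\overline{U_+})\subset U_+$. The same holds for every matrix near $A$.

Write $\R^4=V_1\oplus\dots\oplus V_m$, where $V_j$ is the invariant subspace belonging to the eigenvalues with real part $\rho_j$, and $\rho_1<\dots<\rho_m$. We claim that $\PP(V_j)\cap S=\emptyset$. On $V_j$ the operator $A-\rho_jI$ is a direct sum of companion matrices of real polynomials with purely imaginary roots. Perturb each polynomial to a real one whose roots are purely imaginary and simple. This gives a matrix near $A$ whose flow acts on $\PP(V_j)$ by isometries of some metric. Every point of $\PP(V_j)$ is recurrent for that flow, and the claim follows.

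If $V_i$ and $V_j$ carry the first and last non-zero components of $x$, then $g_r[x]$ approaches $\PP(V_i)$ as $r\to-\infty$ and $\PP(V_j)$ as $r\to\infty$. In particular, $\PP(V_i)\subset U_+$ implies $\PP(V_j)\subset U_+$ for all $j>i$. Let $E_0$ be the sum of those $V_j$ with $\PP(V_j)\subset U_-$, and $E_1$ the sum of the others. An orbit meets $S$ precisely when it lies outside $\PP(E_0)\cup\PP(E_1)$. So both subspaces are non-zero, and the flow defines a bijective local diffeomorphism from $S\times\R$ to the complement of $\PP(E_0)\cup\PP(E_1)$.

It follows that $S$ is diffeomorphic to the surface (\ref{lyap}), which is a sphere unless $\dim E_0=2$. But the directions of positive principal curvature, taken in the round metric, form a line field on $S$. By the Poincar\'e--Hopf theorem $\chi(S)=0$. Hence $\dim E_0=2$.
\end{proof}

\section{A substitute for the support function}

Fix $A\in\mathcal A$ and a quadric $Q$ transverse to it. In suitable linear coordinates $Q$ is parametrized by
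$$X_0(x)=(e^{ix^1},e^{ix^2}),\qquad x\in T=\R^2/\big(\mathbb Z(\pi,\pi)+\mathbb Z(\pi,-\pi)\big),$$
where $X_0$ is well defined on $T$ up to sign. Set $X(x,r)=e^{rA}X_0(x)$ and $x^3=r$. Capital indices run from $1$ to $3$, lower case indices run from $1$ to $2$, and repeated indices are summed. By transversality, $X$ and its derivatives $X_1,X_2,X_3$ form a basis of $\R^4$. Thus
\begin{equation}\label{frame}
X_{IJ}=\Gamma^K_{IJ}(x)X_K+P_{IJ}(x)X.
\end{equation}
The coefficients are smooth functions on $T$. They {\it do not depend on $r$}, because $e^{rA}$ is linear. This is where the projective character of the flow enters the analysis. We regard $\Gamma$ as a symmetric bilinear map $\R^3\times\R^3\to\R^3$.

By Lemma \ref{section}, every hyperbolic surface transverse to $A$ has the form
$$S_u=\{[Y(x)]:x\in T\},\qquad Y(x)=X(x,u(x)),$$
for a unique $u\in C^\infty(T)$. Conversely, every $S_u$ is embedded and transverse to $A$. With $e_1=(1,0,u_1)$ and $e_2=(0,1,u_2)$, formula (\ref{frame}) gives
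\begin{equation}\label{gauss}
Y_{ij}=M_{ij}X_3+\Gamma^k(e_i,e_j)Y_k+P(e_i,e_j)Y,
\end{equation}
where
\begin{equation}\label{M}
M_{ij}=M_{ij}[u]=u_{ij}+\Gamma^3(e_i,e_j)-u_k\Gamma^k(e_i,e_j).
\end{equation}
So $M$ is the second fundamental form of $S_u$, and the hyperbolic surfaces transverse to $A$ correspond to the elements of
$$\mathcal H=\{u\in C^\infty(T):\det M[u]<0\ \text{everywhere}\}.$$
Note that $0\in\mathcal H$. In fact $M[0]$ is the product of ${\rm diag}(1,-1)$ with a nowhere zero function.

To speak of principal curvatures we need a metric that is invariant under the flow. We use the Euclidean metric in the coordinates $(x^1,x^2,x^3)$. Let $\Sigma\subset\R^3$ be the entire graph of the periodic function $u$. Its metric, upward unit normal and Euclidean second fundamental form are
$$g_{ij}=\delta_{ij}+u_iu_j,\qquad n=\frac{(-Du,1)}W,\qquad b_{ij}=\frac{u_{ij}}W,$$
where $W=\sqrt{1+|Du|^2}$. The form $B=M/W$ on $\Sigma$ can then be written without reference to the parametrization:
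\begin{equation}\label{B}
B=b+\langle\Gamma(\cdot,\cdot),n\rangle.
\end{equation}
For $u\in\mathcal H$, let $\lambda_+>0>\lambda_-$ be the eigenvalues of $B$ relative to $g$, and define
\begin{equation}\label{Phi}
\Phi(u)=u-\frac12\log\frac{\lambda_+}{-\lambda_-}\in C^\infty(T).
\end{equation}

\begin{thm}\label{param}
The map $\Phi:\mathcal H\to C^\infty(T)$ is a homeomorphism. If $Q$ is kept fixed and $A$ varies among the matrices to which $Q$ is transverse, then $\Phi^{-1}(v)$ depends continuously on the pair $(A,v)$.
\end{thm}

The first assertion of Theorem \ref{main} follows at once. The deformation of $S_u$ to $Q$ is given by
$$u_\tau=\Phi^{-1}\big((1-\tau)\Phi(u)+\tau\Phi(0)\big),\qquad0\le\tau\le1.$$

The proof of Theorem \ref{param} occupies sections 4 to 7. We shall often write the equation $\Phi(u)=v$ in the equivalent form
\begin{equation}\label{eq}
\lambda_++\lambda_--k\,(\lambda_+-\lambda_-)=0\quad\text{on }\Sigma,
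\end{equation}
where $k$ is the function on $\R^3$ given by $k(x,r)=\tanh(r-v(x))$.

\section{The maximum principle and the ratio of the curvatures}

\begin{lem}\label{comparison}
For $u,\tilde u\in\mathcal H$,
$$\max_T\,(u-\tilde u)\le\max_T\,\big(\Phi(u)-\Phi(\tilde u)\big).$$
In particular, $\Phi$ is injective.
\end{lem}

\begin{proof}
At a maximum point of $u-\tilde u$ the gradients agree and $D^2u\le D^2\tilde u$. The lower order terms of (\ref{M}) depend only on $x$ and the gradient. So at that point the two metrics agree and $B\le\tilde B$. Then $\lambda_+\le\tilde\lambda_+$ and $-\lambda_-\ge-\tilde\lambda_-$. By (\ref{Phi}), $\Phi(u)-\Phi(\tilde u)\ge u-\tilde u$ there.
\end{proof}

From here to the end of section 6, $u\in\mathcal H$ and $v=\Phi(u)$. The letters $c$ and $C$ denote positive constants that depend only on $A$, $X_0$ and an upper bound for $\|v\|_{C^1}$. So do all other constants, including those implicit in the symbol $O$.

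Comparing $u$ with $0$ in Lemma \ref{comparison}, in both orders, gives $\|u\|_\infty\le\|v-\Phi(0)\|_\infty$. Since $u-v$ is then bounded as well, we have on $\Sigma$
\begin{equation}\label{C0}
|u|\le C,\qquad |k|\le k_0<1,\qquad c\le\frac{\lambda_+}{-\lambda_-}\le C.
\end{equation}

\section{Quasiconformal Gauss maps and the gradient estimate}

The goal of this section is to show that the surface stays uniformly transverse to the flow. We use three known estimates. Below, $D_\rho$ is the disc of radius $\rho$ about $0$ in the plane.

\begin{lem}\label{simon} {\rm (\cite{S}; see also \cite[\S16.4]{GT})}
Let $\Sigma\subset\R^3$ be a smooth graph over $\R^2$ whose principal curvatures satisfy
$$\kappa_1^2+\kappa_2^2\le-\Lambda_1\kappa_1\kappa_2+\Lambda_2$$
for some constants $\Lambda_1,\Lambda_2>0$. There are $C_1>0$ and $\alpha\in(0,1)$, depending only on $\Lambda_1$ and $\Lambda_2$, such that $|n(p)-n(p')|\le C_1d(p,p')^\alpha$ whenever the intrinsic distance $d(p,p')$ is less than $1$.
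\end{lem}

\begin{lem}\label{nirenberg} {\rm (\cite{N}; \cite[Theorem 12.4]{GT})}
Let $V\in C^2(D_1)$ satisfy $a^{ij}V_{ij}=f$, where the eigenvalues of $(a^{ij})$ lie in $[\Lambda^{-1},\Lambda]$. There are $C_2>0$ and $\beta\in(0,1)$, depending only on $\Lambda$, such that
$$\|V\|_{C^{1,\beta}(D_{1/2})}\le C_2\big(\sup|V|+\sup|f|\big).$$
\end{lem}

\begin{lem}\label{harnack} {\rm (Weak Harnack inequality, \cite[Theorem 9.22]{GT})}
Let $\varphi\in C^2(D_1)$ be non-negative, and suppose that $a^{ij}\varphi_{ij}+a^i\varphi_i+a\varphi\le0$, with $(a^{ij})$ as above and $|a^i|,|a|\le\Lambda$. There are $C_3,\sigma>0$, depending only on $\Lambda$, such that
$$\Big(\int_{D_{1/2}}\varphi^\sigma\Big)^{1/\sigma}\le C_3\inf_{D_{1/2}}\varphi.$$
\end{lem}

\begin{lem}\label{C2}
There is $\beta\in(0,1)$ such that $\|u\|_{C^{2,\beta}(T)}\le C$.
\end{lem}

\begin{proof}
{\it Step 1: local graphs over the tangent planes.} In this step norms and determinants of forms are taken relative to $g$. By (\ref{C0}), $|B|^2\le-C\det B$. By (\ref{B}), $|B-b|\le C$. Hence
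$$|b|^2\le-C\det b+C|b|+C.$$
After the term $C|b|$ is absorbed, this is the hypothesis of Lemma \ref{simon}.

The surface $\Sigma$ is complete, and its normal is uniformly H\"older continuous. So there is $\delta>0$ with the following property. Each $p\in\Sigma$ has a neighborhood in $\Sigma$ that is the graph, in the direction $n(p)$, of a smooth function $w(\xi)$ on the closed disc $\overline D_\delta\subset T_p\Sigma$, and
\begin{equation}\label{holder}
w(0)=0,\qquad|Dw|\le1,\qquad|Dw(\xi)-Dw(\xi')|\le C|\xi-\xi'|^\alpha.
\end{equation}

\vskip5pt
\noindent{\it Step 2: curvature bounds.} In these coordinates (\ref{B}) reads
$$B_{ij}=\frac{w_{ij}}{\sqrt{1+|Dw|^2}}+E_{ij}(\xi,w,Dw),$$
where $E$ and its first derivatives are bounded. Denote the left side of (\ref{eq}) by $G(\xi,w,Dw,D^2w)$. It is a smooth function of its arguments wherever $\lambda_+\ne\lambda_-$, and in particular near the jets of $w$. Let $G^{ij}$ and $G^i$ be its derivatives with respect to $w_{ij}$ and $w_i$. Since $G=(1-k)\lambda_++(1+k)\lambda_-$ and $|k|\le k_0$, along $w$ we have
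\begin{equation}\label{structure}
cI\le(G^{ij})\le CI,\qquad|G_\xi|+|G_w|+|G^i|\le C(1+|D^2w|).
\end{equation}
Differentiating $G=0$ with respect to $\xi^l$ gives
\begin{equation}\label{diff}
|G^{ij}(w_l)_{ij}|\le C(1+|D^2w|)^2.
\end{equation}

We claim that $L=\max_{\overline D_\delta}(\delta-|\xi|)\,|D^2w(\xi)|$ is bounded by a constant. If not, there is a sequence of such functions $w$ along which $L\to\infty$. Let the maximum be attained at $\xi_0$, put $m=|D^2w(\xi_0)|\ge L/\delta$, and define
$$V(y)=Dw(\xi_0+y/m)-Dw(\xi_0),\qquad y\in D_1.$$
Once $L\ge2$, the points $\xi=\xi_0+y/m$ satisfy $\delta-|\xi|\ge(\delta-|\xi_0|)/2$. So $V$ is well defined, $|DV|\le2$ and $|DV(0)|=1$. By (\ref{holder}), $|V|\le Cm^{-\alpha}\to0$. By (\ref{diff}), each component of $V$ satisfies $|G^{ij}V_{ij}|\le C$. Lemma \ref{nirenberg} now shows that $V\to0$ in $C^1(D_{1/2})$, which contradicts $|DV(0)|=1$.

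Thus $|D^2w|\le C$ on $D_{\delta/2}$. A second application of Lemma \ref{nirenberg} to (\ref{diff}) yields
\begin{equation}\label{local}
\|w\|_{C^{2,\beta}(D_{\delta/4})}\le C.
\end{equation}

\vskip5pt
\noindent{\it Step 3: the angle with the flow.} Let $J=1/W>0$ be the third component of $n$. Translate $\Sigma$ vertically by a small $\epsilon\ge0$. Near $p$ the translate is the graph of a function $w^\epsilon$ on $D_{\delta/2}$, and
$$\varphi:=\frac{\partial w^\epsilon}{\partial\epsilon}\Big|_{\epsilon=0}=J\sqrt{1+|Dw|^2}.$$
Because $\Gamma$ does not depend on $r$, translation preserves $\lambda_+$ and $\lambda_-$. So at the point $(x,r)$ of the translate, the left side of (\ref{eq}) equals
$$\big(k(x,r-\epsilon)-k(x,r)\big)(\lambda_+-\lambda_-)\le0.$$
Differentiating at $\epsilon=0$, we obtain
$$G^{ij}\varphi_{ij}+G^i\varphi_i+G_w\varphi\le0.$$
By (\ref{structure}) and (\ref{local}), the coefficients are bounded on $D_{\delta/4}$ and $\varphi$ is uniformly Lipschitz there. Lemma \ref{harnack} gives $\int_{D_{\delta/8}}\varphi^\sigma\le C\varphi(0)^\sigma$. A uniformly Lipschitz function for which this integral is small is uniformly small. Hence there is an increasing function $\omega$, independent of $p$ and $u$, such that $\omega(t)\to0$ as $t\to0$ and
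\begin{equation}\label{spread}
J(p')\le\omega(J(p))\qquad\text{whenever }d(p,p')\le\delta/8.
\end{equation}

Put $L_0=4\|u\|_\infty+2$, which is bounded by (\ref{C0}). Iterating (\ref{spread}) a bounded number of times, we find $c>0$ such that $J(p)<c$ forces $J\le1/2$ on the intrinsic ball of radius $L_0$ about $p$. Suppose this happens. On that ball the intrinsic gradient of the height $x^3$ has length $\sqrt{1-J^2}\ge1/2$. Following it from $p$ for a length $L_0$ raises the height by at least $2\|u\|_\infty+1$, which is impossible.

Therefore $J\ge c$ on $\Sigma$, that is, $|Du|\le C$. With this bound, (\ref{local}) and the implicit function theorem give the asserted estimate for $u$.
\end{proof}

\section{Using the Hopf differential to exclude flat points}

It remains to keep $M$ away from zero. Let $\zeta=x^1+ix^2$, and set
$$h=M_{11}+M_{22},\qquad q=M_{11}-M_{22}-2iM_{12}.$$
The eigenvalues of the matrix $M$ are $(h\pm|q|)/2$. So $u\in\mathcal H$ means that $|h|<|q|$. In particular $q$ maps $T$ to $\C\setminus\{0\}$, and $|M|\le C|q|$.

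Let $\mathcal H_0$ be the set of $u\in\mathcal H$ for which $q:T\to\C\setminus\{0\}$ is null-homotopic. This set is open and closed in $\mathcal H$ for the $C^2$ topology. It contains $0$, for which $q$ is real. We shall see in section 7 that $\mathcal H_0=\mathcal H$.

\begin{lem}\label{flat}
If $u\in\mathcal H_0$, then $|q|\ge c$ on $T$.
\end{lem}

\begin{proof}
Let $\nu$ annihilate $Y,Y_1,Y_2$ and satisfy $\nu(X_3)=1$. Differentiate (\ref{gauss}) with respect to $x^l$ and apply $\nu$. The result is
$$\nu(Y_{ijl})=\partial_lM_{ij}+\theta_lM_{ij}+\Gamma^k(e_i,e_j)M_{kl},$$
where $\theta_l=\nu\big(\partial_l[X_3(x,u(x))]\big)$. By (\ref{frame}), $\theta_l$ is a smooth function of $x$ and $Du$, and so it is bounded. The left side is symmetric in $j$ and $l$. This gives the Codazzi equations $\partial_lM_{ij}-\partial_jM_{il}=O(|q|)$, which in complex notation say that
\begin{equation}\label{codazzi}
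q_{\bar\zeta}=h_\zeta+O(|q|).
\end{equation}

Equation (\ref{eq}) is homogeneous of degree one in $B$, so it remains true with $M$ in place of $B$. By Lemma \ref{C2}, the functions $g_{ij}$ and $k(x,u(x))$ have bounded first derivatives. Differentiating the equation, we get
$$a^{ij}\partial_lM_{ij}=O(|q|),$$
where $(a^{ij})$ has eigenvalues $1\pm k$ relative to $g^{-1}$. Thus $cI\le(a^{ij})\le CI$. After division by $(a^{11}+a^{22})/2$, the last relation becomes
$$\partial_lh={\rm Re}\,(\mu\,\partial_lq)+O(|q|),\qquad
\mu=-\frac{a^{11}-a^{22}+2ia^{12}}{a^{11}+a^{22}},$$
and $|\mu|\le\mu_0<1$. Consequently
$$h_\zeta=\tfrac12\big(\mu q_\zeta+\overline{\mu q_{\bar\zeta}}\big)+O(|q|).$$
Combining this with (\ref{codazzi}) gives
\begin{equation}\label{beltrami}
|q_{\bar\zeta}|\le\mu_1|q_\zeta|+C|q|,\qquad\mu_1=\frac{\mu_0}{2-\mu_0}<1.
\end{equation}

Since $u\in\mathcal H_0$, we can write $q=e^f$ with $f:T\to\C$ smooth. Then (\ref{beltrami}) becomes
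$$|f_{\bar\zeta}|\le\mu_1|f_\zeta|+C.$$
On the torus, $f_\zeta$ is obtained from $f_{\bar\zeta}$ by the periodic Beurling transform. This operator has norm $1$ on $L^2$, by Parseval's identity. It is bounded on $L^p$ for $1<p<\infty$, by the Calder\'on--Zygmund inequality. By Riesz--Thorin interpolation, its norm $N_p$ on $L^p$ satisfies $\mu_1N_p<1$ for some $p>2$ depending only on $\mu_1$. For this exponent,
$$\|f_{\bar\zeta}\|_p\le\mu_1N_p\|f_{\bar\zeta}\|_p+C,$$
whence $\|Df\|_p\le C$. Morrey's inequality now bounds the oscillation of $f$, so that
$$\max_T|q|\le C\min_T|q|.$$

Finally, at a maximum point of $u$ we have $Du=0$ and $D^2u\le0$. Hence $M[u]\le M[0]$ there, by (\ref{M}). The negative eigenvalue of $M[0]$ is at most $-c$, and $|q|$ is the difference between the two eigenvalues of the indefinite matrix $M[u]$. So $\max_T|q|\ge c$, and the lemma follows.
\end{proof}

\section{The continuity argument}

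We now prove Theorem \ref{param}. Injectivity was shown in Lemma \ref{comparison}.

\vskip5pt
\noindent{\it Local solvability.} The logarithmic term in (\ref{Phi}) is a smooth function of $(x,Du,D^2u)$ on the set where $\det M<0$. Its derivatives with respect to $\lambda_+$ and $\lambda_-$ are $1/(2\lambda_+)$ and $-1/(2\lambda_-)$, and both are positive. So the linearization of $\Phi$ at $u\in\mathcal H$ has the form
$$\varphi\longmapsto\varphi-F^{ij}\varphi_{ij}-F^i\varphi_i,$$
with smooth coefficients and $(F^{ij})$ positive definite. This operator is injective by the maximum principle, and it has index zero. It is therefore an isomorphism $C^{m+2,1/2}(T)\to C^{m,1/2}(T)$ for every $m\ge0$.

The implicit function theorem now applies in each of these pairs of spaces. For $(A',v')$ near $(A,\Phi(u))$, the corresponding equation has a solution near $u$, which depends continuously on $(A',v')$. The solution is smooth when $v'$ is smooth, by elliptic regularity \cite[Lemma 17.16]{GT}. It belongs to $\mathcal H_0$ if $u$ does.

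\vskip5pt
\noindent{\it Compactness.} Let $u^{(j)}\in\mathcal H_0$, and suppose that $\Phi(u^{(j)})\to v$ in $C^\infty(T)$. By Lemma \ref{C2} the sequence is bounded in $C^{2,\beta}$. After passing to a subsequence, it converges in $C^2$ to some $u\in C^{2,\beta}(T)$. By (\ref{C0}) and Lemma \ref{flat}, $\det M[u^{(j)}]\le-c$. Hence $\det M[u]<0$, and $u$ solves the elliptic equation $\Phi(u)=v$. By the regularity theorem just quoted, $u$ is smooth, and so $u\in\mathcal H_0$.

\vskip5pt
Thus $\Phi(\mathcal H_0)$ is a non-empty, open and closed subset of $C^\infty(T)$, and is therefore the whole space. As $\Phi$ is injective on all of $\mathcal H$, we conclude that $\mathcal H=\mathcal H_0$ and that $\Phi$ is bijective. By uniqueness, $\Phi^{-1}$ coincides with the local solution maps found above. So it is continuous in $(A,v)$ for the $C^\infty$ topology. The continuity of $\Phi$ is clear, and Theorem \ref{param} is proved. \qed

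\section{The homotopy type, and surfaces that separate two lines}

\noindent{\bf Proof of Theorem \ref{main}.}
The first assertion was deduced from Theorem \ref{param} in section 3. For the second, let $\widetilde{\mathcal T}$ and $\widetilde{\mathcal Q}$ be the double covers of $\mathcal T$ and $\mathcal Q$ formed by cooriented surfaces. Let $\mathcal E$ be the set of pairs $(S,A)$, with $S\in\widetilde{\mathcal T}$, such that the vector field of $A$ points to the positive side of $S$ everywhere. We examine the two projections
$$\widetilde{\mathcal T}\longleftarrow\mathcal E\longrightarrow\mathcal A.$$

The set $\mathcal E$ is open in the product of $\widetilde{\mathcal T}$ with the space of matrices, and its fibers over $\widetilde{\mathcal T}$ are non-empty and convex. A partition of unity on the metrizable space $\widetilde{\mathcal T}$ provides a section, and $\mathcal E$ contracts linearly onto that section. So the left arrow is a homotopy equivalence.

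The right arrow is well defined and onto, by Lemma \ref{section}. Given $A_0\in\mathcal A$, choose a quadric $Q$ transverse to it. Then $Q$ is transverse to every $A$ in a neighborhood $\mathcal U$ of $A_0$. By Lemma \ref{section} and Theorem \ref{param}, the map $(S_u,A)\mapsto(A,\Phi(u))$ is a homeomorphism from the part of $\mathcal E$ above $\mathcal U$ onto $\mathcal U\times C^\infty(T)$. So the right arrow is a fiber bundle with contractible fiber, and hence a weak homotopy equivalence.

Let $\mathcal G\subset\mathcal A$ be the set of symmetric involutions of trace zero, a copy of the Grassmannian of planes in $\R^4$. It is a deformation retract of $\mathcal A$. Indeed, one first moves $A$ linearly to the involution that equals $-I$ on $E_0$ and $I$ on $E_1$. One then moves $E_0$ to $E_1^\perp$ linearly within the affine space of complements of $E_1$.

For $R\in\mathcal G$, let $Q_R$ be the quadric $\langle Rx,x\rangle=0$, cooriented towards $\langle Rx,x\rangle>0$. The map $R\mapsto(Q_R,R)$ is a section of $\mathcal E$ over $\mathcal G$. It follows from the last three paragraphs that $R\mapsto Q_R$ is a weak homotopy equivalence $\mathcal G\to\widetilde{\mathcal T}$. The same map is a homotopy equivalence $\mathcal G\to\widetilde{\mathcal Q}$, by the polar decomposition of symmetric matrices of signature $(2,2)$. Hence $\widetilde{\mathcal Q}\subset\widetilde{\mathcal T}$ is a weak homotopy equivalence of connected spaces. It commutes with the free involution that reverses coorientations, and so $\mathcal Q\subset\mathcal T$ is a weak homotopy equivalence as well. \qed

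\vskip10pt
Property b) does not say that the two intersections are transverse, so Corollary \ref{star} requires one more step.

\vskip10pt
\noindent{\bf Proof of Corollary \ref{star}.}
The lines $\ell_0$ and $\ell_1$ are disjoint. Choose coordinates in which they are $w=0$ and $z=0$. Their complement is identified with $T\times\R$ by $(x,r)\mapsto[e^{ix^1},e^{r+ix^2}]$. The vertical lines are then the orbits of the matrix $A$ of Example \ref{radial}.

Each line joining $\ell_0$ to $\ell_1$ contains two of these orbits. By a) each orbit meets $S$, and so by b) each meets $S$ exactly once. Choose a smooth function $\psi$ on $T\times\R$ whose zero set is $S$, which has $0$ as a regular value, and which is negative on the side of $\ell_0$ and positive on the side of $\ell_1$. Put
$$\psi_\epsilon(x,r)=\frac12\int_{-1}^1\psi(x,r+\epsilon y)\,dy,\qquad S^\epsilon=\psi_\epsilon^{-1}(0).$$

Suppose that $\epsilon>0$ and $\psi_\epsilon(x,r)=0$. Then the unique zero of $\psi(x,\cdot)$ lies in the interval $(r-\epsilon,r+\epsilon)$. Therefore
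$$\partial_r\psi_\epsilon(x,r)=\frac{\psi(x,r+\epsilon)-\psi(x,r-\epsilon)}{2\epsilon}>0.$$
So $S^\epsilon$ is transverse to $A$, and lies within vertical distance $\epsilon$ of $S$. The function $\psi_\epsilon$ depends smoothly on $\epsilon$, and $\psi_0=\psi$. For small $\epsilon\ge0$, the $S^\epsilon$ therefore form a smooth family of embedded surfaces starting at $S$. They are hyperbolic, since this is an open condition. Theorem \ref{main}, applied to $S^\epsilon$ for one small $\epsilon>0$, completes the deformation. \qed

\section{What remains of the connectedness conjecture}

We close with three questions.

\vskip8pt
\noindent i) Can every hyperbolic surface be deformed into $\mathcal T$? By Theorem \ref{main}, this is equivalent to the connectedness conjecture.

The surfaces outside $\mathcal T$ have a simple description. At each point $[x]$ of a cooriented surface $S$, choose a unit vector $x$ and the unit covector $\nu$ that defines the cooriented tangent plane. Positive transversality to $A$ means that $\nu(Ax)>0$ everywhere. By the separation theorem for convex sets, $S\notin\mathcal T$ exactly when $0$ lies in the convex hull of the matrices $x\otimes\nu$.

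Such surfaces exist. If the Hopf torus $S_\gamma$ of Example \ref{hopf} is transverse to $A$, then it is transverse to the average of the matrices $e^{-i\theta}Ae^{i\theta}$, which is complex linear. So $\gamma$ is transverse to a M\"obius vector field. Choose six pairs, each consisting of a point and a unit normal, such that the normal components at these points are coordinates on the six-dimensional space of M\"obius fields. Let $\gamma$ have a very thin finger through each of the six points, perpendicular to the chosen normal. The two sides of each finger impose nearly opposite conditions, and no M\"obius field satisfies all twelve. These particular surfaces can still be deformed to a quadric, by deforming $\gamma$ to a circle.

\vskip8pt
\noindent ii) The equation $\Phi(u)=v$ is an implicit time step for an evolution with speed $\frac12\log(-\lambda_+/\lambda_-)$. The analogous flow in the normal direction makes sense for any cooriented hyperbolic surface. Does it reach $\mathcal T$ before it becomes singular?

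\vskip8pt
\noindent iii) Is there a version of Theorem \ref{param} for hypersurfaces of constant signature in higher dimensions? The estimates of sections 5 and 6 use the dimension two in an essential way.

\end{document}
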